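\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Z}{\mathbb Z}

\title[Sharpness of Selberg's uniform bound]{Sharpness of Selberg's uniform bound and failure of square-root cancellation for Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Fuchsian groups for which the error term in the hyperbolic circle problem exceeds $X^{1/2}$ by a power of $X$. At a point of injectivity radius at least $\rho$, Selberg's method bounds the error by $X^{2/3}e^{-\rho/3}$, uniformly in the group. We show that closed surfaces attain this bound, up to an absolute constant, throughout the range $e^{2\rho}\le X\le e^{4\rho}$. We also construct a single Fuchsian group, of infinite covolume, and a single centre at which the error is $\Omega(X^{7/12-\epsilon})$ for every $\epsilon>0$, although square-root cancellation holds at almost every base point. The examples come from merging all the cusps of a principal congruence surface into one point. The conjecture for a fixed cofinite group remains open.
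\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a Fuchsian group and let $d$ be the distance on $\HH$. The hyperbolic circle problem concerns the function
$$N(X;z,w):=\#\{\gamma\in\Gamma\mid 2\cosh d(\gamma z,w)\le X\}.$$
We write
$$N(X;z,w)=M(X;z,w)+E(X;z,w),$$
where $M$ is the contribution of the part of the Laplace spectrum below $1/4$, as in equation \eqref{mainterm}. This makes sense for every $\Gamma$. For cofinite $\Gamma$, it agrees with the familiar main term $\sum_{s_j>1/2}a_j(z,w)X^{s_j}$ up to $O_{\Gamma,z,w}(X^{1/2})$.

For cofinite groups, Selberg \cite{Sel} proved that $E(X;z,w)=O(X^{2/3})$; see also \cite{Good,Iw}, and \cite{LP} for groups of infinite covolume. The conjectured bound is $O(X^{1/2+\epsilon})$. It is supported by the mean value estimates of Chamizo \cite{Cha} and by the $\Omega$-results of Phillips--Rudnick \cite{PR}, which exceed $X^{1/2}$ by at most a power of $\log\log X$. A logarithmic saving over Selberg's bound is known for certain pairs of Heegner points \cite{CCLR}. The strongest evidence for the conjecture is the following recent result.

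\begin{theorem}[Chatzakos--Dimakis \cite{CD}]\label{thmCD}
Let $\Gamma$ be cocompact and fix $w\in\HH$. Then, for almost every $z$ and every $\epsilon>0$, we have $E(X;z,w)=O_{\Gamma,z,w,\epsilon}(X^{1/2+\epsilon})$.
\end{theorem}

Voskou \cite{Vos} obtained analogous results for the point--geodesic, point--hyperplane and point--cusp problems. These theorems leave two questions. Are there really exceptional points? Does the exponent $2/3$ reflect anything other than a weakness of Selberg's method? In $\mathbb H^n$ with $n\ge4$, exceptional points exist \cite{PR}. In the plane, to our knowledge, no Fuchsian group was known to violate square-root cancellation.

In this paper, we answer the first question affirmatively for general Fuchsian groups, and the second affirmatively for estimates that are uniform over cocompact groups.

\subsection{The uniform problem}
From now on, all Fuchsian groups are torsion-free. The injectivity radius at $z$ is $\frac12\inf_{\gamma\ne1}d(z,\gamma z)$. Keeping track of it in Selberg's argument gives the following estimate.

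\begin{theorem}[Selberg's bound, uniform version]\label{thmupper}
Suppose that the injectivity radius of $\Gamma$ at $z$ and at $w$ is at least $\rho\ge1$. Then, for $X\ge2\cosh2\rho$, we have
$$E(X;z,w)\ll X^{2/3}e^{-\rho/3}.$$
Moreover, $N(X;z,w)\ll Xe^{-\rho}$, and $\partial_X^jM(X;z,w)\ll_jX^{1-j}e^{-\rho}$ for every $j\ge0$. The implied constants do not depend on $\Gamma,z,w$ or $\rho$.
\end{theorem}

At $X\asymp e^{2\rho}$, this bound is of size $X^{1/2}$. For larger $X$, it exceeds $X^{1/2}$ by the factor $(Xe^{-2\rho})^{1/6}$. Our first main result shows that this factor cannot be reduced.

\begin{theorem}\label{thmsharp}
Let $\rho\ge1$ and $e^{2\rho}\le X\le e^{4\rho}$. There exist a cocompact Fuchsian group $\Gamma$ of covolume $\asymp e^\rho$, a point $z$ of injectivity radius at least $\rho$, and a number $X'\asymp X$ such that
$$|E(X';z,z)|\gg X^{2/3}e^{-\rho/3}.$$
All the implied constants are absolute.
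\end{theorem}

Taking $X=e^{4\rho}$, we obtain the following consequence.

\begin{corollary}\label{cor}
There are closed hyperbolic surfaces of area $V\to\infty$, with points $z$ of injectivity radius $\log V+O(1)$, such that $|E(X;z,z)|\gg X^{7/12}$ for some $X\asymp V^4$. In particular, if a bound $E(X;z,z)\ll V^AX^\theta$ holds uniformly for all closed surfaces and all points of injectivity radius at least $1$, then $A+4\theta\ge7/3$.
\end{corollary}

Thus, if the conjectured bound $X^{1/2+\epsilon}$ is true, its implied constant must be allowed to grow at least like $V^{1/3-4\epsilon}$.

\subsection{The problem for a single group}
In Theorem \ref{thmsharp}, the group depends on $X$. Our second main result removes this dependence, at the cost of infinite covolume.

\begin{theorem}\label{thmomega}
There exist a Fuchsian group $\Gamma$ and a point $w$ of injectivity radius at least $1$ such that, for every $\epsilon>0$,
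$$E(X;w,w)=\Omega(X^{7/12-\epsilon})$$
as $X\to\infty$.
\end{theorem}

On the other hand, Schmidt's maximal argument \cite{Sch}, in the form used in \cite[\S3.2]{Vos}, extends Theorem \ref{thmCD} to arbitrary covolume.

\begin{proposition}\label{propae}
Let $\Gamma$ be any Fuchsian group, and let $w$ be a point of injectivity radius at least $1$. Then, for almost every $z$, we have $E(X;z,w)=O_{\Gamma,z,w}(X^{1/2}\log^3X)$.
\end{proposition}

By Theorem \ref{thmomega}, ``almost every'' cannot be replaced here by ``every''. The best exponent valid for all groups and all such centres lies between $7/12$ and $2/3$.

\begin{remark}
We do not decide the conjecture for a fixed cofinite group. The group in Theorem \ref{thmomega} is free and of the second kind, and we do not claim that it is finitely generated. We also do not know whether Theorem \ref{thmupper} remains sharp when $X$ is much larger than $e^{4\rho}$.
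\end{remark}

\subsection{The method}
On the principal congruence surface of prime level $p$, the geodesic arcs between the Ford horocycles at two given cusps have lengths $2\log c$, where $c$ is an integer. Each length has multiplicity about $c$. Up to sign, $c$ is confined to one residue class modulo $p$, given by the determinant of the two cusps. Each pair of cusps therefore has a very irregular length distribution, but the irregularities cancel when we sum over all pairs.

Moving the horocycles multiplies $c$ by a product of two weights, one for each cusp. The key point is that a real matrix of rank one can approximate the determinant form modulo $p$, although this form has rank two. Suitable weights thus align the peaks for a positive proportion of all pairs of cusps. We then merge the cusps into a single cusp, by a surgery that disturbs very few arcs, and fill in this cusp with a point.

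The alignment is modelled on the lattice configurations that are extremal for the Szemer\'edi--Trotter theorem \cite{ST}, and equation \eqref{key} is the digit identity behind the fast Fourier transform \cite{CT}. We use Penner's $\lambda$-lengths \cite{Pen} for the surgery, and Brooks's comparison of a cusped surface with its compactification \cite{Br} for the filling. As in \cite{PR}, the lower bounds come from an excess of orbit points at nearly the same distance.

\subsection{Structure}
Section \ref{secupper} proves Theorem \ref{thmupper} and Proposition \ref{propae}. Section \ref{secconstr} contains the construction. In Section \ref{seclower}, we deduce Theorems \ref{thmsharp} and \ref{thmomega}.

\section{Uniform estimates}\label{secupper}

\subsection{Background theory}
We parametrise the spectrum of the Laplacian on $L^2(\Gamma\backslash\HH)$ by $1/4+t^2$, where $t\ge0$ or $t=ix$ with $0<x\le1/2$. The spectral projection onto a bounded Borel set has a smooth kernel. Its value at $(z,w)$ defines a measure $\nu_{z,w}$ on the spectrum. The measures $\nu_z:=\nu_{z,z}$ are positive, and $|\nu_{z,w}|\le\frac12(\nu_z+\nu_w)$.

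Let $|B_r|=4\pi\sinh^2(r/2)$ be the area of a disc of radius $r$. The Selberg transform of its indicator function is
\begin{equation}\label{transform}
h_r(t)=4\sqrt2\int_0^r(\cosh r-\cosh u)^{1/2}\cos(tu)\,du,
\end{equation}
see \cite[equation (2.6)]{Cha}. The function $K_r(z,w):=N(2\cosh r;z,w)$ is the kernel of the spectral multiplier $h_r$. Hence
\begin{equation}\label{parseval}
\langle K_r(z,\cdot),K_{r'}(w,\cdot)\rangle=\int h_rh_{r'}\,d\nu_{z,w}.
\end{equation}
For $X=2\cosh R$, we define
\begin{equation}\label{mainterm}
M(X;z,w):=\int_{t\notin\mathbb R}h_R(t)\,d\nu_{z,w}.
\end{equation}

\begin{lemma}\label{lemh}
The following estimates hold.
\begin{itemize}
\item[(a)] For $r>0$ and $0\le t\le1/r$, we have $h_r(t)^2\gg r^2|B_r|$.
\item[(b)] For $r\ge1$, $0<\delta\le1$ and $t>0$, we have
\begin{gather*}
h_r(t)\ll e^{r/2}\min\{r,t^{-1},t^{-3/2}\},\qquad h_\delta(t)\ll|B_\delta|(1+\delta t)^{-3/2},\\
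\partial_rh_r(t)\ll re^{r/2}(1+t)^{-1/2}.
\end{gather*}
\item[(c)] For $r\ge1$, $0<x\le1/2$ and $X=2\cosh r$, we have
$$h_r(ix)\asymp e^{(1/2+x)r}\min\{r,1/x\},\qquad \partial_X^jh_r(ix)\ll_jX^{-j}h_r(ix).$$
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the integrand in \eqref{transform} is nonnegative, and we restrict to $u\le r/2$. In (b), the bound $re^{r/2}$ is trivial, and the bound $e^{r/2}/t$ follows from the second mean value theorem. For $t\le1$, the derivative bound follows by differentiating \eqref{transform} and estimating trivially. The other bounds are in \cite[Lemma 2.4]{Cha} and \cite[\S2.1]{CD}.

For (c), the square root in \eqref{transform} is $\ll e^{r/2}$, and it is $\gg e^{r/2}$ for $u\le r-1/2$. This gives the first estimate. Next, put $v=2\cosh u$ and $G(v)=(v+2)^{-1/2}\cosh(xu)$. Then
$$h_r(ix)=4(X-2)\int_0^1\Bigl(\frac{1-\xi}{\xi}\Bigr)^{1/2}G\bigl(2+\xi(X-2)\bigr)\,d\xi.$$
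The function $G$ is holomorphic for $\operatorname{Re}v>0$, and $G(v)\ll|v|^{x-1/2}$ for $\operatorname{Re}v\ge1$. For real $v\ge2$, we have $G(v)\asymp v^{x-1/2}$, so Cauchy's estimate gives $G^{(j)}(v)\ll_jv^{-j}G(v)$. The second estimate follows by differentiating under the integral.
\end{proof}

\subsection{Proof of Theorem \ref{thmupper}}
Let $\nu=\frac12(\nu_z+\nu_w)$, $X=2\cosh R$ and $D=R-2\rho\ge0$. For $r\le\rho$, the discs of radius $r$ about $z$ and $w$ are embedded, so \eqref{parseval} gives
\begin{equation}\label{bessel}
\int h_r^2\,d\nu=|B_r|.
\end{equation}
By Lemma \ref{lemh}(a), it follows that
\begin{equation}\label{weyl}
\nu(\{0\le t\le T\})\ll T^2\qquad\text{for }T\ge1/\rho.
\end{equation}

We first treat the spectrum below $1/4$. The function $r\mapsto\min\{r,1/x\}$ is subadditive, and it is at least $1$ at $r=\rho$. Hence Lemma \ref{lemh}(c) gives
$$\frac{h_R(ix)}{h_\rho(ix)^2}\ll e^{R/2-\rho}e^{xD}\bigl(1+\min\{D,1/x\}\bigr)\ll e^{R/2-\rho+D/2}.$$
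Using \eqref{bessel} with $r=\rho$, we obtain
\begin{equation}\label{small}
\int_{t\notin\mathbb R}h_R\,d\nu\ll e^{R/2+D/2}\asymp Xe^{-\rho}.
\end{equation}
With Lemma \ref{lemh}(c), this proves the bounds for $\partial_X^jM$.

Now let $0<\delta\le1$. By the triangle inequality, $N(X;z,w)$ lies between the two numbers
$$|B_\delta|^{-1}\langle K_{R\pm\delta}(z,\cdot),K_\delta(w,\cdot)\rangle=|B_\delta|^{-1}\int h_{R\pm\delta}h_\delta\,d\nu_{z,w}.$$
For $t=ix$, we have $h_\delta=|B_\delta|(1+O(\delta^2))$ and $h_{R\pm\delta}=h_R(1+O(\delta))$. By \eqref{small}, these $t$ contribute $M(X;z,w)+O(\delta e^{R/2+D/2})$. By \eqref{weyl} and Lemma \ref{lemh}(b), the real $t$ contribute
$$\ll e^{R/2}\bigl(R\rho^{-2}+\delta^{-1/2}\bigr)\ll e^{R/2}\bigl(D+\delta^{-1/2}\bigr).$$
The choice $\delta=e^{-D/3}$ gives $E\ll e^{R/2+D/6}\asymp X^{2/3}e^{-\rho/3}$. The bound for $N$ follows from those for $M$ and $E$. \qed

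\subsection{Proof of Proposition \ref{propae}}
The function $E(X;\cdot,w)$ is the projection of $N(X;\cdot,w)$ onto the spectrum $t\ge0$. Let $2^n\le X\le Y\le2^{n+1}$, and put $\delta=(Y-X)/X$. Lemma \ref{lemh}(b) and equation \eqref{weyl}, for $\nu=\nu_w$, give
$$\|E(Y;\cdot,w)-E(X;\cdot,w)\|_2^2\ll n^2X\int_{t\ge0}\min\Bigl\{\frac1{(1+t)^3},\frac{\delta^2}{1+t}\Bigr\}d\nu_w\ll n^2(Y-X).$$
Similarly, $\|E(2^n;\cdot,w)\|_2^2\ll n^22^n$. For integer $X$, split $(2^n,X]$ into at most $n+1$ dyadic intervals and apply Cauchy--Schwarz. Summing over all dyadic intervals, we obtain
$$\int_{\Gamma\backslash\HH}\max_{X\in\Z\cap[2^n,2^{n+1}]}|E(X;z,w)|^2\,d\mu(z)\ll n^42^n.$$
By Chebyshev's inequality and the Borel--Cantelli lemma, for almost every $z$ the maximum is at most $n^32^{n/2}$ for all large $n$. The bound extends to real $X$, because $N$ is nondecreasing and $\partial_XM=O_{\Gamma,z,w}(1)$ by Lemma \ref{lemh}(c). \qed

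\section{Merging the cusps of a congruence surface}\label{secconstr}

In this section we prove the following statement. All the implied constants in the section are absolute.

\begin{proposition}\label{propmain}
Let $p$ be a sufficiently large prime, let $K,\ell,m$ be positive integers with $K\le p^{1/2}$, and put $W=m\ell p^3$. There exist a Fuchsian group $\Lambda$, a point $o\in\HH$ and numbers $X_-<X_+$, with
$$X_\pm\asymp W^2K^2p^6,\qquad X_+-X_-\ll W^2p^4,$$
such that:
\begin{itemize}
\item[(a)] the injectivity radius at $o$ is at least $\log W-O(1)$;
\item[(b)] there are $\gg\ell Kp^7$ elements $\gamma\in\Lambda$ with $X_-<2\cosh d(o,\gamma o)\le X_+$;
\item[(c)] the orbit $\Lambda o$ lies in a sector of angle $\pi/m$ with vertex $o$;
\item[(d)] if $m=1$, then $\Lambda$ is contained in a cocompact group of covolume $\asymp W$ that also satisfies \textup{(a)}.
\end{itemize}
\end{proposition}

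\subsection{Background theory}
A \emph{decoration} is a choice of a horocycle at each cusp or ideal vertex. The \emph{$\lambda$-length} of a geodesic between two decorated ideal points is $e^{\delta/2}$, where $\delta$ is the signed distance along it between the two horocycles. We use the following facts from \cite{Pen}, in this normalisation.
\begin{itemize}
\item Any positive numbers $a,b,c$ are the $\lambda$-lengths of a decorated ideal triangle.
\item In this triangle, the horocyclic arc opposite the side $a$ has length $a/(bc)$.
\item Sides of equal $\lambda$-length can be glued so that the horocycles match. A surface glued in this way from finitely many triangles is complete.
\end{itemize}

Let $Y=\Gamma(p)\backslash\HH$. Its cusps correspond to the nonzero vectors of $(\Z/p\Z)^2$ up to sign, so there are $n=(p^2-1)/2$ of them. The Farey tessellation descends to a triangulation of $Y$ with $pn/3$ triangles. Each cusp lies on exactly $p$ edges, and each edge joins two distinct cusps. With respect to the Ford horocycles, the geodesic between reduced fractions $a/c$ and $a'/c'$ has $\lambda$-length $|ac'-a'c|$.

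\subsection{Aligning the lengths}
Put $Q=Kp$. Every cusp of $Y$ has the form $\pm(s_1,\pm s_2)$ for unique integers $0\le s_1,s_2<p/2$. We give it the weight
$$f(s)=s_1+Q(p+s_2)\in[Qp,2Qp].$$
We decorate $Y$ by moving the Ford horocycle a distance $2\log(2Qp/f(s))$ towards this cusp. All the Farey edges then have $\lambda$-length in $[1,4]$.

Let $I=\{1,\dots,(p-1)/2\}$. For $s,t\in I^2$, define
$$c=c(s,t):=Q(p+s_2)(p+t_2)+s_1(p+t_2)+t_1(p+s_2).$$
Then $c\asymp Qp^2$, and
\begin{equation}\label{key}
c\equiv s_1t_2+s_2t_1\pmod p,\qquad f(s)f(t)=Qc+s_1t_1.
\end{equation}

Suppose that $p\nmid c$. Choose $\sigma\in\mathrm{SL}_2(\Z)$ whose first column is congruent to $(s_1,-s_2)$ modulo $p$. By the congruence in \eqref{key}, we have $\sigma^{-1}(t_1,t_2)\equiv(a_0,c)\pmod p$ for some $a_0$. Consider the geodesics from $\sigma\infty$ to $\sigma(a/c)$, where
$$a\bmod pc,\qquad a\equiv a_0\pmod p,\qquad (a,c)=1.$$
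Here $a$ runs once through the reduced residues modulo $c$. The stabiliser of $\infty$ in $\Gamma(p)$ is generated by $z\mapsto z+p$. Hence these geodesics project to $\varphi(c)$ distinct arcs in $Y$, from the cusp $\pm(s_1,-s_2)$ to the cusp $\pm(t_1,t_2)$. We call them \emph{resonant}. Different pairs $(s,t)$ give different arcs.

By the identity in \eqref{key}, every resonant arc has $\lambda$-length
\begin{equation}\label{lambda}
\lambda=\frac{(2Qp)^2c}{f(s)f(t)}=4Qp^2\bigl(1+O(Q^{-2})\bigr).
\end{equation}

\begin{lemma}\label{lemarcs}
We can choose one Farey edge at each cusp of $Y$ so that $\gg Kp^7$ resonant arcs cross none of the chosen edges.
\end{lemma}

\begin{proof}
We first count the resonant arcs. There are $\gg p^2$ pairs $(s_2,t_2)\in I^2$ for which $p+s_2$ and $p+t_2$ are coprime. Fix one. For every prime $q$, the number $c$ is then a nonconstant affine function of $(s_1,t_1)$ modulo $q$. So $q\mid c$ for a proportion at most $1/q+1/|I|$ of the pairs $(s_1,t_1)\in I^2$. We have
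$$\mathbf 1_{p\nmid c}\,\frac{\varphi(c)}c\ge1-\mathbf 1_{p\mid c}-\sum_{q\mid c}\frac1q.$$
The mean of the right-hand side is at least $1-\sum_qq^{-2}-O(p^{-1}\log p)$, which exceeds $1/2$ for large $p$. Thus there are $\gg p^4\cdot Qp^2=Kp^7$ resonant arcs.

Next, we count their crossings with Farey edges. The geodesic from $\infty$ to $a/c$ crosses the Farey edge with endpoints $b/e<b'/e'$ exactly when
$$(a,c)=x(b,e)+x'(b',e')$$
for some positive integers $x,x'$. Up to integer translation, this edge is determined by $(e,e')$. Summing over $a$ modulo $c$, the number of crossings is therefore at most the number of solutions of $c=xe+x'e'$ in positive integers. By the divisor bound, this is $\ll c^{9/8}\ll cp^{1/2}$. So the resonant arcs have $\ll Kp^{15/2}$ crossings in total.

Now choose an edge at each cusp uniformly at random. Each edge is chosen with probability at most $2/p$. The expected number of resonant arcs that cross a chosen edge is therefore $\ll Kp^{13/2}$, and the lemma follows.
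\end{proof}

Fix such a choice, and call a resonant arc \emph{good} if it crosses no chosen edge. Move a lift of any cusp to $\infty$ by an element of $\mathrm{SL}_2(\Z)$. The edge chosen at this cusp lifts to vertical lines at mutual distance $p$. A semicircle that crosses none of them has radius at most $p/2$. This gives the following property.
\begin{itemize}
\item[$(*)$] Apart from its two ends, which run straight into cusps, a good arc never goes further than $\log(p/2)$ beyond a decorating horocycle.
\end{itemize}

\subsection{Merging the cusps}
Let $\mathfrak a$ be a cusp. Suppose that the edge chosen at $\mathfrak a$ has $\lambda$-length $b$ and other endpoint $\mathfrak b$. We slit $Y$ along this edge and insert a decorated triangle with $\lambda$-lengths $b,b,1$. Its two equal sides are glued to the two sides of the slit, with their common vertex at $\mathfrak b$. The third side becomes a boundary geodesic with both ends at $\mathfrak a$. This opens the horocycle at $\mathfrak a$ into an interval, and only lengthens the horocycle at $\mathfrak b$.

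We do this for every cusp. If an edge was chosen at both of its ends, we insert the two triangles side by side. The resulting surface has $n$ boundary geodesics, each of $\lambda$-length $1$, and each horocycle is now an interval joining the two ends of one of them.

Take $\ell$ copies of this surface. Take also an ideal polygon with $\ell n+1$ sides, made of triangles with $\lambda$-lengths $1,1,1$. Glue the $\ell n$ boundary geodesics to $\ell n$ sides of the polygon, respecting orientations and decorations. We obtain a connected oriented surface $Z$ with one boundary geodesic. The horocyclic intervals alternate with the horocyclic arcs at the vertices of the polygon, and together they form a single interval. Let $L$ be its length.

The surface $Z$ consists of $\asymp\ell p^3$ triangles, all with $\lambda$-lengths in $[1,4]$. Each horocyclic arc in a triangle has length in $[1/16,4]$, so $L\asymp\ell p^3$.

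Let $Z'$ be the double of $Z$ along its boundary. It is a complete hyperbolic surface of finite area with one cusp. At the cusp, we use coordinates $x+iy$, with $x$ taken modulo $2L$, in which the metric is $g_0=(dx^2+dy^2)/y^2$ and the decorating horocycle is $y=1$. The neighbourhood $\{y>4\}$ is embedded. Indeed, it meets each triangle in three corners that are cut off by horocyclic arcs of length at most $1$, and such corners are disjoint.

The good arcs are unaffected by the surgery. The $\ell$ copies therefore give $\gg\ell Kp^7$ distinct geodesic arcs in the interior of $Z$, from the cusp to itself, that satisfy \eqref{lambda}. By $(*)$, they meet $\{y>p/2\}$ only in their two vertical ends.

\subsection{Filling in the cusp}
We follow the method of \cite{Br}, with an explicit error term. Put
$$\theta=\frac{\pi}{mL}\asymp\frac1W,\qquad \phi(y)=\log\frac{\theta y}{\sinh\theta y},\qquad \eta=(\theta p)^2.$$
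In the coordinate $\zeta=e^{i\theta(x+iy)}$, we have
$$e^{2\phi}g_0=\frac{4|d\zeta|^2}{(1-|\zeta|^2)^2}.$$
So this metric is hyperbolic, and its completion has a cone point of angle $2L\theta=2\pi/m$ at $y=\infty$.

Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Let $u=\chi(y/p)\phi(y)$ on $\{y>4\}$, and let $u=0$ elsewhere. Then $g_1=e^{2u}g_0$ is a smooth metric on the closed orbifold $S=Z'\cup\{z\}$, where the new point $z$ has order $m$. Its curvature $\kappa$ equals $-1$ outside $\{p\le y\le2p\}$. In that region, $u$ and $y^2u''$ are $O(\eta)$, so
$$\kappa=-e^{-2u}(1+y^2u'')=-1+O(\eta).$$
Since $\eta\ll p^{-4}$, the curvature is negative.

By the uniformisation theorem for orbifolds \cite[\S IV.9]{FK}, there is a unique conformal metric $g_2=e^{2\omega}g_1$ of curvature $-1$ on $S$. The function $\omega$ satisfies $\Delta_{g_1}\omega=e^{2\omega}+\kappa$, where $\Delta=\operatorname{div}\operatorname{grad}$. Evaluating this equation at a maximum and at a minimum of $\omega$, we obtain
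\begin{equation}\label{omega}
\|\omega\|_\infty\ll\eta.
\end{equation}

The reflection of the double preserves $g_1$, and by uniqueness it preserves $g_2$. Hence, in both metrics, $F=Z\cup\{z\}$ is a compact negatively curved surface, bounded by a geodesic loop with interior angle $\pi/m\le\pi$ at $z$. By the Cartan--Hadamard theorem \cite[Theorem II.4.1]{BH}, in either metric each element of $\pi_1(F,z)$ contains exactly one geodesic loop, which is its shortest representative.

\subsection{Proof of Proposition \ref{propmain}}
The universal cover of $(F,g_2)$ embeds isometrically in $\HH$ as a convex set \cite[Proposition II.4.14]{BH}. This realises $\pi_1(F,z)$ as a Fuchsian group $\Lambda$. Let $o$ be a lift of $z$. The convex set has angle $\pi/m$ at $o$ and contains $\Lambda o$, which proves (c).

Put
$$r_0=\int_1^\infty e^{\chi(y/p)\phi(y)}\,\frac{dy}y=\log W+O(1).$$
A homotopically nontrivial loop at $z$ must leave the contractible neighbourhood $\{y>4\}\cup\{z\}$. Its $g_1$-length is therefore at least $2r_0-O(1)$. By \eqref{omega} and $\eta r_0\ll1$, the same holds for its $g_2$-length. This proves (a). When $m=1$, the orbifold $(S,g_2)$ is a closed oriented hyperbolic surface of area $\asymp\ell p^3$, and the same argument applies to loops in $S$. This proves (d).

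For (b), note that $g_1=g_0$ outside $\{y>p\}$, and that vertical lines in the cusp are $g_1$-geodesics. Thus each good arc, completed by the point $z$, is a $g_1$-geodesic loop in $F$. Distinct good arcs therefore give distinct elements of $\Lambda$. By \eqref{lambda}, their $g_1$-lengths are
$$2\log\lambda+2r_0=R+O(Q^{-2}),\qquad R:=2\log(4Qp^2)+2r_0.$$
By \eqref{omega}, passing to $g_2$ changes the minimal length in each of these classes by
$$O(\eta R)=O(p^2W^{-2}\log W)=O(p^{-4}\log p)=O(Q^{-2}),$$
where we used $Q\le p^{3/2}$. So (b) holds with $X_\pm=2\cosh(R\pm CQ^{-2})$, for a suitable absolute constant $C$. Finally, $e^R\asymp W^2Q^2p^4=W^2K^2p^6$, and $X_+-X_-\ll e^RQ^{-2}\asymp W^2p^4$. \qed

\section{Lower bounds for the error term}\label{seclower}

\subsection{Proof of Theorem \ref{thmsharp}}
Apply Proposition \ref{propmain} with $m=1$, and let $\Gamma$ be the cocompact group in (d). For large $p$, Theorem \ref{thmupper} gives $\partial_XM(X;o,o)\ll1/W$ on $[X_-,X_+]$. Hence
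$$M(X_+;o,o)-M(X_-;o,o)\ll Wp^4.$$
On the other hand, (b) gives
$$N(X_+;o,o)-N(X_-;o,o)\gg\ell Kp^7=KWp^4.$$
Neither implied constant depends on $K$. We fix $K$ to be a sufficiently large absolute constant. Then $|E(X';o,o)|\ge Wp^4$ for at least one $X'\in\{X_-,X_+\}$.

It remains to choose $p$ and $\ell$. Given $\rho$ and $X$, take a sufficiently large prime $p$ with $p^6\asymp Xe^{-2\rho}$. Since $X\le e^{4\rho}$, we have $p^3\ll e^\rho$. We can therefore choose $\ell$ so that $W=\ell p^3\asymp e^\rho$, and so that the lower bound in (a) is at least $\rho$. Then $X'\asymp X$ and $Wp^4\asymp X^{2/3}e^{-\rho/3}$. \qed

\subsection{Combining the groups}
We now place copies of the groups from Proposition \ref{propmain} around a common point $o$. In polar coordinates at $o$, let
$$S_k=\{\zeta\ne o\mid 2^{-k}\le\arg\zeta\le\tfrac32\cdot2^{-k}\}.$$
The sector $S_k$ is separated from all the others by an angle of at least $2^{-k-2}$.

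For $k\ge40$, apply Proposition \ref{propmain} with
\begin{equation}\label{parameters}
\ell=1,\qquad m=2^{k+4},\qquad K=\lfloor p^{20/k}\rfloor,
\end{equation}
where $p=p_k$ is large in terms of $k$. After conjugation, we obtain a group $\Lambda_k$ whose orbit $\Lambda_ko$ lies in a sector of angle $\pi/m<2^{-k-2}$, with the same vertex and axis as $S_k$. Let
$$D_k=\bigcup_{1\ne\beta\in\Lambda_k}\{\zeta\in\HH\mid d(\zeta,\beta o)\le d(\zeta,o)\}.$$
By (a), the half-planes in this union lie at distance at least $3\log p-O(1)$ from $o$, so they subtend angles $O(p^{-3})$. For large $p$, it follows that $D_k\subset S_k$ and $d(o,D_k)\ge2$.

\begin{lemma}\label{lempingpong}
The group generated by any collection of the $\Lambda_k$ is their free product. It is Fuchsian, and its injectivity radius at $o$ is at least $1$. If $\alpha\beta\alpha'$ is a reduced word in which $\beta$ is a single letter from $\Lambda_k$, then
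\begin{equation}\label{additive}
d(o,\alpha\beta\alpha'o)\ge d(o,\alpha o)+d(o,\beta o)+d(o,\alpha'o)-O_k(1).
\end{equation}
\end{lemma}

\begin{proof}
This is Klein's combination argument. Every $\beta\in\Lambda_k\setminus\{1\}$ maps the complement of $D_k$ into $D_k$. By induction, a nonempty reduced word whose first letter lies in $\Lambda_k$ maps $o$ into $D_k$. This proves the first two assertions.

If $\alpha\ne1$, then $\alpha^{-1}o\in S_j$ for some $j\ne k$, while $\beta\alpha'o\in S_k$. The hyperbolic law of cosines gives
$$d(\alpha^{-1}o,\beta\alpha'o)\ge d(o,\alpha o)+d(o,\beta\alpha'o)-O_k(1).$$
If $\alpha'\ne1$, we apply the same argument to $\beta^{-1}o$ and $\alpha'o$. This proves \eqref{additive}.
\end{proof}

\subsection{Proof of Theorem \ref{thmomega}}
For a group $G$, write $N_G(X)$ for its counting function with $z=w=o$. Starting from $\Gamma_{39}=\{1\}$, we construct an increasing sequence of groups $\Gamma_k$, each generated by some of the $\Lambda_j$ with $j\le k$.

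Suppose that $\Gamma_{k-1}$ is given. Take $\Lambda_k$ as above, with $p$ to be chosen large, and let $G=\langle\Gamma_{k-1},\Lambda_k\rangle$. Put
$$X_k=X_-,\qquad J_k=[X_k,X_k+X_k^{1-1/k}].$$
By \eqref{parameters}, we have $X_k\asymp_kK^2p^{12}\le p^{13}$ and $X_+-X_-\ll_kp^{10}$. In particular, $X_+\in J_k$ for large $p$. We measure the irregularity of a function $f$ on $J_k$ by the seminorm
$$\|f\|_k=\inf_{\deg P<k}\ \sup_{J_k}|f-P|,$$
where $P$ runs over polynomials.

Let $f=N_G-N_{\Gamma_{k-1}}$. Every element counted by $f$ has the form $\alpha\beta\alpha'$ of Lemma \ref{lempingpong}. By Theorem \ref{thmupper}, there are $O(e^r)$ elements of $G$ that move $o$ by at most $r$. By the same theorem and (a), there are $O(e^rp^{-3})$ such elements in $\Lambda_k\setminus\{1\}$. We sort $\alpha$, $\beta$ and $\alpha'$ by the integer parts of their displacements and use \eqref{additive}. This gives
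\begin{equation}\label{fupper}
0\le f\ll_kX_kp^{-3}\log^2X_k\qquad\text{on }J_k.
\end{equation}
On the other hand, (b) gives an absolute constant $c_0>0$ such that
\begin{equation}\label{flower}
f(X_+)-f(X_-)\ge3c_0Kp^7.
\end{equation}

We claim that $\|f\|_k\ge c_0Kp^7$ for large $p$. Otherwise, there is a polynomial $P$ of degree less than $k$ with $|f-P|\le c_0Kp^7$ on $J_k$. Then $|P|$ also satisfies the upper bound in \eqref{fupper}. Markov's inequality for the derivative of a polynomial gives
$$|P(X_+)-P(X_-)|\ll_k\frac{X_kp^{-3}\log^2X_k}{X_k^{1-1/k}}\,p^{10}\ll_kp^{7+13/k}\log^2p.$$
This is $o(Kp^7)$ as $p\to\infty$, which contradicts \eqref{flower}. The claim follows.

We have $X_k^{7/12}\asymp_kK^{7/6}p^7$ and $K^{1/6}=o(X_k^{1/k})$. Hence $\|f\|_k\ge4X_k^{7/12-1/k}$ for large $p$. By the triangle inequality, we can choose $\Gamma_k$ to be one of the groups $G$ and $\Gamma_{k-1}$ so that
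\begin{equation}\label{irregular}
\|N_{\Gamma_k}\|_k\ge2X_k^{7/12-1/k}.
\end{equation}
By \eqref{additive}, every element of $G\setminus\Gamma_{k-1}$ moves $o$ by at least $6\log p-O_k(1)$. So, for large $p$, we also have $N_{\Gamma_k}=N_{\Gamma_{k-1}}$ on all the earlier intervals $J_j$.

Let $\Gamma=\bigcup_k\Gamma_k$ and $w=o$. By Lemma \ref{lempingpong}, this group is Fuchsian, with injectivity radius at least $1$ at $w$. It satisfies $N_\Gamma=N_{\Gamma_k}$ on $J_k$ for every $k$. Theorem \ref{thmupper} with $\rho=1$, together with Taylor's theorem, gives
$$\|M(\,\cdot\,;w,w)\|_k\le C_kX_k^{1-k}\bigl(X_k^{1-1/k}\bigr)^k=C_k.$$
Here $C_k$ depends only on $k$, and not on the group. We may therefore also require at step $k$ that $X_k^{1/2}\ge C_k+k$. Then \eqref{irregular} yields
$$\sup_{X\in J_k}|E(X;w,w)|\ge\|N_\Gamma\|_k-C_k\ge X_k^{7/12-1/k}$$
for every $k\ge40$. Since $J_k\subset[X_k,2X_k]$ and $X_k\to\infty$, this proves Theorem \ref{thmomega}. \qed

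\begin{thebibliography}{CCLR25}
\small

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Bro99]{Br} R.~Brooks, \emph{Platonic surfaces}, Comment. Math. Helv. 74 (1999), 156--170.

\bibitem[Cha96]{Cha} F.~Chamizo, \emph{Some applications of large sieve in Riemann surfaces}, Acta Arith. 77 (1996), 315--337.

\bibitem[CCLR25]{CCLR} D.~Chatzakos, G.~Cherubini, S.~Lester and M.~S. Risager, \emph{The hyperbolic circle problem over Heegner points}, preprint, 2025.

\bibitem[CD26]{CD} D.~Chatzakos and P.~Dimakis, \emph{Square root cancellation in the hyperbolic lattice counting problem over cocompact groups}, arXiv:2609.33829, 2026.

\bibitem[CT65]{CT} J.~W. Cooley and J.~W. Tukey, \emph{An algorithm for the machine calculation of complex Fourier series}, Math. Comp. 19 (1965), 297--301.

\bibitem[FK92]{FK} H.~M. Farkas and I.~Kra, \emph{Riemann surfaces}, 2nd ed., Grad. Texts in Math. 71, Springer, 1992.

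\bibitem[Goo83]{Good} A.~Good, \emph{Local analysis of Selberg's trace formula}, Lecture Notes in Math. 1040, Springer, 1983.

\bibitem[Iwa02]{Iw} H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Grad. Stud. Math. 53, Amer. Math. Soc., 2002.

\bibitem[LP82]{LP} P.~D. Lax and R.~S. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982), 280--350.

\bibitem[Pen87]{Pen} R.~C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

\bibitem[PR94]{PR} R.~Phillips and Z.~Rudnick, \emph{The circle problem in the hyperbolic plane}, J. Funct. Anal. 121 (1994), 78--116.

\bibitem[Sch60]{Sch} W.~M. Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. 95 (1960), 516--529.

\bibitem[Sel]{Sel} A.~Selberg, \emph{Equidistribution in discrete groups and the spectral theory of automorphic forms}, unpublished notes.

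\bibitem[ST83]{ST} E.~Szemer\'edi and W.~T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica 3 (1983), 381--392.

\bibitem[Vos26]{Vos} M.~Voskou, \emph{Square-root cancellation in three hyperbolic counting problems via maximal estimates}, arXiv:2611.26738, 2026.

\end{thebibliography}
\end{document}
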